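# Polarized parton distributions at large $x$: exact endpoint laws in Light-Front Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $x\to1$ behavior of the unpolarized, helicity and transversity distributions of the nucleon from a relativistic three-quark mass equation with linear confinement and Coulomb attraction, hypercentral or pairwise. No basis truncation, hyperspherical projection or expansion in the coupling is made. For all subcritical couplings we prove matching upper and lower bounds on the wave function, and these fix the exponent $\beta$ of the fall-off $(1-x)^\beta$. The hypercentral model of Faccioli, Traini and Vento has $2<\beta<2.1$. For the Cornell interaction with $\alpha_s\le0.81$ we find $\beta=3-2\gamma_2$, where $(1-\gamma_2)\tan(\pi\gamma_2/2)=\alpha_s/3$. In both cases the Melosh rotation reduces the quark polarization by the factor $1-2(1-x)/(\beta+1)+o(1-x)$.

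PACS: 12.39.Ki, 13.60.Hb, 14.20.Dh

Keywords: light-front, quark model, structure functions, large $x$

## I. INTRODUCTION

A quark model predicts parton distributions once its matrix elements are assigned to a low scale $\mu_0^2$ and evolved by perturbative QCD [1]. The region $x\to1$ is the most direct test of such a model, because valence quarks dominate there. It is also hard to compute, since it probes arbitrarily large relative momenta.

Faccioli, Traini and Vento [2] carried out this program in light-front dynamics. They solved a relativistic mass equation in a basis of 17 oscillator states and found two effects: high-momentum components enhance the large-$x$ region, and Melosh rotations reshape the polarized distributions. The overlap representation later supplied the exact relation between a three-quark wave function and its parton distributions [3,4].

In subsequent three-quark calculations the large-$x$ behavior has been obtained numerically [5,6] or built into the wave function [7], often guided by the perturbative counting rules [8]. A coupling-dependent endpoint power has been derived for a two-body fermion–scalar Bethe–Salpeter model, from an endpoint approximation of its equation [9].

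The relativistic Coulomb problem of one particle, or of one pair, is well understood. It has a critical coupling [10] and a coupling-dependent singularity at the origin [11], for which two-sided bounds are proved in Ref. [12]. With three quarks, pair and triple coalescence compete, and the kinetic energy is not hyperspherically symmetric. We know of no previous determination of the endpoint exponent for this problem.

Here we solve it. Pair coalescence has the known exponent $\gamma_2$, and we construct the exponent $\gamma_3$ of triple coalescence. The parton distributions then fall with the power

$$\beta=\begin{cases}4-\gamma_3&\text{for purely hypercentral attraction,}\\ \min(3-2\gamma_2,\;4-\gamma_3)&\text{in the presence of pair attraction,}\end{cases}$$

with one extra logarithm when the two entries coincide. The same number controls the Melosh rotation. Both effects found in Ref. [2] thus acquire an exact form at large $x$.

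Section II contains the derivation. Section III collects the results and applies them to the hypercentral and Cornell models. Section IV states what remains open.

## II. QUARKS AND PARTONS

### A. The Light-Front Constituent Quark Model

Let $K=(\mathbf k_1,\mathbf k_2,\mathbf k_3)$, with $\sum\mathbf k_i=0$, denote the intrinsic momenta of three quarks of mass $m>0$. For a chosen spectator $j$ we put $\mathbf q=\mathbf k_j$ and let $\mathbf p$ be half the difference of the other two momenta. Then $dK=d^3p\,d^3q$ and $|K|^2=\sum\mathbf k_i^2=2p^2+\frac32q^2$. With $\omega_i=\sqrt{\mathbf k_i^2+m^2}$, define

$$M_0=\sum_i\omega_i,\qquad T=\sum_i|\mathbf k_i|,\qquad k=\min_i|\mathbf k_i|,\qquad v=k/|K|.$$

One has $\sqrt2|K|\le T\le\sqrt3|K|$ and $0\le M_0-T\le3m$.

The nucleon is a normalized symmetric $S$-wave $\psi(K)$ times the Melosh-rotated $SU(6)$ state. Its distributions are [4]

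$$\{f,\Delta f,\Delta_Tf\}(x)=\int dK\,\psi^2\,\delta\Big(x-\frac{\omega_1+k_{1z}}{M_0}\Big)\{1,\,1-2S,\,1-S\},\qquad S=\frac{\mathbf k_{1\perp}^2}{(m+xM_0)^2+\mathbf k_{1\perp}^2}.\tag1$$

The flavor components are $u_V=2f$, $d_V=f$, $\Delta u_V=\frac43\Delta f$ and $\Delta d_V=-\frac13\Delta f$. Transversity has the same coefficients as helicity.

In estimates, momenta are measured in units of $m$ and $\langle y\rangle=\sqrt{1+|y|^2}$. We write $A\asymp B$ when $A/B$ lies between two positive constants. Constants, including small exponents $\eta>0$, may depend on the parameters of the model.

### B. Valence Quark Hamiltonian

The mass operator is

$$M=M_0+U-W,\qquad U=\kappa\xi+\sigma\sum_{i<j}r_{ij},\qquad W=\frac\tau\xi+\alpha\sum_{i<j}\frac1{r_{ij}},\tag2$$

where $\xi^2=\frac13\sum_{i<j}r_{ij}^2$. We consider two families.

- **(H)** $\alpha=\sigma=0$ and $\tau,\kappa>0$. This is the operator of Ref. [2].
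- **(P)** $\alpha>0$, with $\tau,\kappa,\sigma\ge0$ and $\kappa+\sigma>0$.

We assume that the attraction is *subcritical*:

$$W\le\vartheta T\quad\text{as quadratic forms, for some }\vartheta<1.\tag3$$

If $W\le T$ fails, a dilation shows that $M$ is unbounded below. Among stable models, only the critical borderline is therefore excluded.

#### 1. The ground state

In momentum space $W=\tau W_0+\alpha\sum_{j=1}^3W_j$. Here $W_0$ is convolution with a positive multiple of $|K|^{-5}$, and

$$W_jF(\mathbf p,\mathbf q)=\frac1{2\pi^2}\int\frac{F(\mathbf p',\mathbf q)}{|\mathbf p-\mathbf p'|^2}\,d^3p'.$$

The confining term is

$$UF(K)=\int\Big[F(K)-\tfrac12F(K+Z)-\tfrac12F(K-Z)\Big]\mathcal N(dZ).\tag4$$

The positive measure $\mathcal N$ consists of a multiple of $\kappa|Z|^{-7}dZ$ and multiples of $\sigma|Z|^{-4}d^3Z$ on the three planes $\mathbf Z_j=0$. All off-diagonal kernels of $M$ are thus nonpositive. Hence $(F_+,MF_-)\le0$ for the positive and negative parts of a real function $F$.

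The form domain $Q=H^{1/2}\cap L^2(\langle K\rangle dK)$ is compactly embedded in $L^2$, so there is a lowest eigenvalue $E$. A shift $K\to K+Z$ changes $M$ by $M_0(K+Z)-M_0(K)$, which is bounded and analytic for complex $|Z|<m/3$. By the Combes–Thomas argument [13], $Z\mapsto\psi(\cdot+Z)$ is analytic with values in the domain of $M$. In particular, eigenfunctions are smooth in $K$, and all their derivatives are bounded and belong to $Q$.

The positive and negative parts of a real ground state again minimize the form. Let $\psi\ge0$ be a ground state. By lower semicontinuity, $W\psi\le(M_0+U-E)\psi$ holds at every point. At a zero of $\psi$ the right side is nonpositive, so $W\psi=0$ there. Then $\psi$ vanishes everywhere, either at once (if $\tau>0$) or by repeating the argument along the three planes. The ground state is therefore strictly positive and unique. It is consequently invariant under $O(3)$ and permutations.

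We shall use the following *comparison principle*. Choose $R$ so large that $(1-\vartheta)T>E$ for $|K|>R$. Then, for $F\in Q$,

$$F\le0\ \text{ for }|K|\le R,\quad(M-E)F\le0\ \text{ for }|K|>R\quad\Longrightarrow\quad F\le0.\tag5$$

Indeed, $(F_+,(M-E)F_+)\le(F_+,(M-E)F)\le0$. By (3) the left side is positive unless $F_+=0$.

#### 2. Coulomb kernels acting on powers

Put

$$L=T^{-1}W,\qquad\Lambda(s)=(1-s)\tan\frac{\pi s}2,\qquad\theta(s)=\frac{\alpha}{2\Lambda(s)}.$$

The function $\Lambda(s)=\Lambda(2-s)$ increases from $0$ to $2/\pi$ on $(0,1]$. The standard Riesz potential formulas [10,14] give $W_j\,p^{s-3}=p^{s-2}/\Lambda(s)$ for $0<s<2$. For hyperspherical harmonics $Y_\ell$ and $0<g<5$ they give

$$W_0\big(|K|^{g-6}Y_\ell\big)=\frac{|K|^{g-5}Y_\ell}{\Xi_\ell(g)},\qquad\Xi_\ell(g)=2\,\frac{\Gamma(\frac{\ell+6-g}2)\,\Gamma(\frac{\ell+1+g}2)}{\Gamma(\frac{\ell+5-g}2)\,\Gamma(\frac{\ell+g}2)}.\tag6$$

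We also have $W_je^{-t|K|^2}=(2\pi t)^{-1/2}\int_0^1e^{-t(|K|^2-2y^2p^2)}dy$. Superposing these Gaussians and fixing the normalization at $\mathbf q=0$, we obtain for $0<\lambda<2$

$$W_j|K|^{-1-\lambda}=\frac{|K|^{-\lambda}}{\sqrt2\,\Lambda(\lambda)}\frac{J_\lambda(z_j)}{J_\lambda(1)},\qquad J_\lambda(z)=\int_0^1\frac{dy}{(1-zy^2)^{\lambda/2}},\qquad z_j=1-\frac{3\mathbf k_j^2}{2|K|^2}.\tag7$$

For family (P) we use the weights

$$w_{g,s}=|K|^{s-3}k^{-\nu}=|K|^{g-6}v^{-\nu},\qquad\nu=3+s-g,\qquad0<s<1,\quad s<g<3.$$

Note that $0<\nu<3$. We claim that $w=w_{g,s}$ obeys

$$W_iw\le C|K|w\qquad(i=0,1,2,3).\tag8$$

We also claim that, when $k=|\mathbf k_j|$ and $v\to0$,

$$W_iw=O(v^\eta|K|w)\quad(i\ne j),\qquad Lw=[\theta(s)+O(v^\eta)]\,w.\tag9$$

To prove this, write $w=\max_jw_j$ with $w_j=|K|^{s-3}|\mathbf k_j|^{-\nu}$. There are three kinds of terms.

i) *Diagonal terms.* Equation (7) with $\lambda=2-s$ gives $W_jw_j\asymp|K|w_j$. As $|\mathbf k_j|/|K|=v\to0$, the ratio $W_jw_j/(|K|w_j)$ equals $1/(\sqrt2\Lambda(s))+O(v^s)$.

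ii) *Terms $W_iw_j$ with $i\ne0,j$.* Put $a=|\mathbf k_i|$ and $b=|\mathbf k_j|$, so that $|K|\asymp a+b$. Take $3-g<\mu<\min(3-s,5-g)$ and use $|K'|^{s-3}\le Ca^{-\mu}|\mathbf k_j'|^{s-3+\mu}$. The integral over $\mathbf k_j'$ converges and gives

$$W_iw_j\le Ca^{-\mu}b^{-(5-g-\mu)}.$$

If $a\le b$, choose $\mu$ near $3-g$, which is less than $\nu$. If $b\le a$, choose $\mu$ near its upper limit, where $5-g-\mu$ approaches $\max(\nu-1,0)<\nu$. In both cases $W_iw_j\le Cv^\eta|K|w$.

iii) *Terms $W_0w_j$.* Take $|K|=1$. The regions $|K'|<\frac12$ and $|K'|>2$ give bounded contributions. In the remaining region, integration over $\mathbf p'$ leaves at most

$$C\int_{q'<2}|\mathbf q-\mathbf q'|^{-2}q'^{-\nu}d^3q'\le Cq^{-\nu+\eta}.$$

These estimates prove (8). They also prove (9), since in that limit $T=\sqrt2|K|(1+O(v))$ and $w_i=O(v^\nu w)$ for $i\ne j$.

For family (H) we use the weight $|K|^{g-6}$, which is $w_{g,s}$ with $s=g-3$. Only $W_0$ occurs, and (8) follows from (6).

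#### 3. Scale-invariant solutions

Consider first family (P). Apply (3) to states in which only $\mathbf p$ is scaled to infinity. The sharp inequality $1/r\le\frac\pi2p$ [10] then forces $\alpha<4/\pi$. Thus

$$(1-\gamma_2)\tan\frac{\pi\gamma_2}2=\frac\alpha2\tag{10}$$

has a unique root in $(0,1)$, and $\theta(\gamma_2)=1$. Fix $s$ and $g_0$ with $\gamma_2<s<g_0<1$ and $\theta(g_0)>\frac23$.

Let $\mathcal B_g$ be the space of $O(3)$-invariant functions of homogeneous degree $g-6$, continuous where $k\ne0$, with finite norm $\sup|F|/w_{g,s}$. These are functions of the *shape* of the momentum triangle. Let $r(g)$ be the spectral radius of $L$ on $\mathcal B_g$. Since $\|L^n\|=\sup L^nw_{g,s}/w_{g,s}$ and $\ln w_{g,s}$ is affine in $g$, Hölder's inequality shows that $\ln r(g)$ is convex. In particular $r$ is continuous.

i) *Existence.* Suppose $g_0\le g\le\frac52$ and $r(g)\ge1$. Split $L=\zeta L+(1-\zeta)L$, where $\zeta(v)$ is a continuous cutoff to small $v$. By (9), the first term has norm less than $1$ if the cutoff is narrow enough.

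The second term is compact. To see this for $W_j$, use rotations and dilations to fix $\mathbf q=\hat{\mathbf z}$. The shape is then described by $\mathbf p$ alone. Away from $\mathbf p=\pm\hat{\mathbf z}/2$, the convolutions with $|\mathbf p|^{-2}$ of functions bounded by $w_{g,s}$ are equicontinuous. The same argument applies to $W_0$, and Arzelà–Ascoli gives compactness.

The essential spectral radius is therefore smaller than $r(g)$. A positive operator with this property has a nonnegative eigenvector at its spectral radius [15]:

$$Lh_g=r(g)\,h_g.\tag{11}$$

The function $h_g$ is strictly positive, because a plane of fixed $\mathbf q\neq0$ contains every shape with $k\ne0$.

ii) *Behavior near a soft spectator.* Define $s_g\le\gamma_2$ by $\theta(s_g)=r(g)$. We show that

$$h_g\asymp w_{g,s_g}.\tag{12}$$

Take $s'$ slightly below $s_g$, so that $w_{g,s'}=v^{s_g-s'}w_{g,s_g}$ and $\theta(s')>r(g)$. Put $B_\pm=w_{g,s_g}\mp\frac12w_{g,s'}$. If $s_g-s'$ is smaller than the exponent $\eta$ in (9), there is a region $v<v_0$ in which

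$$\pm(r(g)-L)B_\pm\ge0,\qquad Lw_{g,s}\le\theta'w_{g,s}\quad\text{with }\theta'<1.$$

For large $C$, each of the functions $F=h_g-CB_+$ and $F=B_--Ch_g$ is nonpositive for $v\ge v_0$. Each satisfies $r(g)F\le LF$ for $v<v_0$. The finite number $N=\sup F_+/w_{g,s}$ then obeys $N\le\theta'N$, so $F\le0$. This proves (12).

iii) *The inequality $r(g_0)>1$.* For nonnegative homogeneous functions whose degrees add to $-7$, the integrals over $|K|=1$ satisfy

$$\oint F\,WG=\oint G\,WF.\tag{13}$$

To verify this, integrate over the shell $1<\ln|K|<2$, insert a partition of unity in $\ln|K'|$, and use the symmetry and homogeneity of the kernel.

Take $F=|K|^{-1-g_0}$. Since $J_{g_0}(z)/J_{g_0}(1)\ge2/\pi$, Eq. (7) gives

$$WF\ge\frac{12}{\pi\sqrt6}\,\theta(g_0)\,TF\ge\tfrac32\theta(g_0)\,TF.$$

By (13), each application of $L$ multiplies $\oint FTG$ by at least $\frac32\theta(g_0)>1$. Hence $r(g_0)>1$.

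iv) *The inequality $r(\frac52)<1$.* Otherwise $h_{5/2}$ exists, and by (12) it is square integrable on the sphere. Let $h^R$ be its restriction to $1<|K|<R$. Both $(h^R,Wh^R)$ and $(h^R,Th^R)$ grow like $\ln R$. By homogeneity and monotone convergence, their ratio tends to $r(\frac52)\ge1$. This contradicts (3).

For family (H), $L$ is compact on $\mathcal B_g$ and has a strictly positive kernel. Equations (11) and (12) hold for all $0<g<5$, with $s_g=g-3$. By (6), $r(g)\to\infty$ as $g\to0$, so we may choose a small $g_0$ with $r(g_0)>1$. The convexity argument and step iv) are unchanged.

In both families there is therefore a unique exponent $\gamma_3$ with

$$r(\gamma_3)=1,\qquad g_0<\gamma_3<\tfrac52.\tag{14}$$

On $[g_0,\frac52]$, the sign of $r(g)-1$ is that of $\gamma_3-g$. The exponent depends only on $\tau$ and $\alpha$; its independence of $s$ and $g_0$ follows from (15) below. To treat the two families together, we set $\gamma_2=\gamma_3-3$ in family (H).

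#### 4. High-momentum components

We now restore the quark mass and confinement, and prove that

$$\psi(K)\asymp\hat w(K):=\langle K\rangle^{\gamma_2-3}\langle k\rangle^{\gamma_3-\gamma_2-3}\qquad\text{for all }K.\tag{15}$$

Let $\rho\ge0$ be a smooth function of unit integral supported in the unit ball. Then $\rho*h_{\gamma_3}\asymp\hat w$, and its derivatives are $O(\hat w)$. It belongs to $Q$ because $\gamma_3<\frac52$ and $\gamma_2<1$.

*Confinement is subleading.* If $F$ and its first two derivatives are $O(\hat w)$, then

$$|UF|\le C\langle K\rangle^{3/4}\hat w.\tag{16}$$

Split (4) at $|Z|=1$ and $|Z|=l$. The first part is $O(\hat w)$ by Taylor's formula. The second is $O(l^6\hat w)$, since $\hat w(K+Z)\le C\langle Z\rangle^6\hat w(K)$. In the third, $\mathcal N$ is bounded by $Cl^{-2}$ times the kernels of the $W_i$, so (8) gives $O(\hat w+l^{-2}\langle K\rangle\hat w)$. The choice $l=\langle K\rangle^{1/8}$ yields (16).

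*Barriers.* As $g\uparrow\gamma_3$, continuity of $r$ gives $s_g\uparrow\gamma_2$. By (12) we can fix $g<\gamma_3$ such that

$$C^{-1}\langle K\rangle^{-1/8}\hat w\le\rho*h_g\le C\hat w.$$

For small $\varepsilon>0$, the functions $\phi_\pm=\rho*(h_{\gamma_3}\mp\varepsilon h_g)$ satisfy $\phi_\pm\asymp\hat w$. Convolution commutes with $W$. Since $T$ is Lipschitz and $M_0-T$ is bounded, Eqs. (11) and (16) give

$$\pm(M-E)\phi_\pm=\varepsilon\,[r(g)-1]\,\rho*(Th_g)+O(\langle K\rangle^{3/4}\hat w).$$

The first term is at least a positive multiple of $\langle K\rangle^{7/8}\hat w$. Therefore

$$\pm(M-E)\phi_\pm\ge\hat w\qquad\text{for large }|K|.\tag{17}$$

Now apply (5) to $\psi-C\phi_+$ and to $\phi_--C\psi$. The condition inside the ball holds for large $C$, because $\psi$ is continuous and positive. This proves (15).

*Derivatives.* We have $(M-E)\partial\psi=-(\partial M_0)\psi=O(\hat w)$. Applying (5) to $\pm\partial\psi-C\phi_+$ gives $\partial\psi=O(\hat w)$. The same argument then bounds the second derivatives. Thus (16) applies to $\psi$ itself, and

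$$(T-W)\psi=O(\langle K\rangle^{3/4}\hat w).\tag{18}$$

#### 5. Convergence of the tail

The following statement turns bounds into limits.

*Let $\mathcal L$ have a kernel $\asymp|y|^{-1}|y-y'|^{1-n}$ on $\mathbb R^n$. Suppose that $\mathcal Lh_g=r(g)h_g$ with $h_g\asymp|y|^{g-n}$, for $g$ near some $g_*\in(0,n-1)$, and that $r(g)-1$ has the sign of $g_*-g$. Put $h=h_{g_*}$. If $|F|\le Ch$ and $F-\mathcal LF=O(|y|^{-\eta}h)$ at infinity, then $F/h$ has a limit at infinity.*

To prove it, decrease $\eta$ if necessary and put $h_\pm=h_{g_*\pm\eta}$, with eigenvalues $r_+<1<r_-$. Suppose that the lower and upper limits of $F/h$ are $B<A$. After replacing $F$ by $-F$ if needed, there are arbitrarily large $R$ such that $F/h\ge(A+B)/2$ on at least half of the shell $R/2<|y|<R$.

Given $\varepsilon>0$, choose $R_0$ so that

$$\phi=[F-(B-\varepsilon)h]\,1_{|y|>R_0}\ge0.$$

The discarded part contributes $O(|y|^{-n})$ under $\mathcal L$. Hence $\phi-\mathcal L\phi\ge-C_\varepsilon h_-$ for $|y|>2R_0$.

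Take one of the above radii $R>2R_0$, and put $G=c_2(h+R^\eta h_-)$. For $|y|>R$,

$$\mathcal L(\phi1_{|y|<R})\ge c_1R^{g_*}|y|^{-n},\qquad\mathcal L(G1_{|y|<R})\le Cc_2R^{g_*}|y|^{-n},$$

where $c_1>0$ and $C$ are independent of $\varepsilon$ and $R$. Choose $c_2=c_1/C$. Then $D=(G-\phi)1_{|y|>R}$ satisfies, for $|y|>R$,

$$D-\mathcal LD\le\big[C_\varepsilon-c_2(r_--1)R^\eta\big]h_-,$$

which is negative for large $R$. The finite number $N=\sup D_+/h_+$ obeys $N\le r_+N$, so $D\le0$. Thus $B\ge B-\varepsilon+c_2$, a contradiction for $\varepsilon<c_2$. The statement is proved.

For family (H), take $n=6$ and $\mathcal L=L$. Equations (15) and (18) give

$$\psi(K)/h_{\gamma_3}(K)\longrightarrow\text{const}>0\qquad(|K|\to\infty).\tag{19}$$

For family (P), fix $\mathbf q=\mathbf k_j$ and take $n=3$, $\mathcal L=\alpha W_j/(2p)$ and $h_g=p^{g-3}$, whose eigenvalue is $\theta(g)$. At fixed $\mathbf q$, the difference $T-2p$ is bounded. For $i\ne j$, Eq. (9) gives $W_i\psi\le C\rho*W_iw_{\gamma_3,\gamma_2}=O(p^{\gamma_2-2-\eta})$. Together with (18), this verifies the hypothesis. Hence

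$$p^{3-\gamma_2}\,\psi(\mathbf p,\mathbf q)\longrightarrow\chi(q)\asymp\langle q\rangle^{\gamma_3-\gamma_2-3}\qquad(p\to\infty).\tag{20}$$

The limit is isotropic, by rotation invariance of $\psi$.

### C. Partons at the Hadronic Scale

Let $a,b,c$ be the lengths of $\mathbf k_1,\mathbf k_2,\mathbf k_3$, so that $dK=8\pi^2abc\,da\,db\,dc$. At fixed lengths, the momentum fraction in (1) is uniformly distributed between $x_\pm=(\omega_1\pm a)/M_0$. Since $x_-\le m/M_0\le\frac13$, we have for $x>\frac13$

$$f(x)=\int_{x_+>x}\frac{\psi^2\,dK}{x_+-x_-}.\tag{21}$$

On this domain $(1-x_+)M_0^2\ge(\omega_2+\omega_3)^2-a^2\ge4m^2$, and therefore

$$x_+x_-=\frac{m^2}{M_0^2}\le\frac{1-x}4.\tag{22}$$

With $\epsilon=1-x$, it follows that

$$f(x)=[1+O(\epsilon)]\int_{\omega_2+\omega_3-a<\epsilon M_0}\psi^2\,dK.\tag{23}$$

#### 1. The endpoint exponent

By symmetry we may take $b\ge c$. Put $e=b+c-a$, which ranges over $[0,2c]$. Then

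$$\omega_2+\omega_3-a=e+\frac{m^2}{\omega_2+b}+\frac{m^2}{\omega_3+c}\asymp e+\frac1{\langle c\rangle}.$$

For small $\epsilon$, the domain in (23) has $a\asymp b\asymp M_0\asymp|K|$ and $k\asymp c$. It lies between two sets of the form $e+\langle c\rangle^{-1}<\text{const}\cdot\epsilon b$. Inserting (15) and integrating over $e$, we find that $f$ is bounded above and below by constant multiples of integrals

$$\int_0^\infty dc\,c\,\langle c\rangle^{2\gamma_3-2\gamma_2-6}\int_{b_0}^\infty db\,b^{2\gamma_2-4}\min(c,\epsilon b),\qquad b_0\asymp\max\Big(c,\frac1{\epsilon\langle c\rangle}\Big).$$

The inner integral is $O(\epsilon b_0^{2\gamma_2-2})$. For $c\ge1$ it is exactly of this order, since then $\epsilon b_0\le Cc$. The range $c<1$ contributes $O(\epsilon^{3-2\gamma_2})$. Thus

$$f\asymp\epsilon^{3-2\gamma_2}\int_1^{\epsilon^{-1/2}}c^{2\gamma_3-4\gamma_2-3}\,dc+\epsilon\int_{\epsilon^{-1/2}}^\infty c^{2\gamma_3-7}\,dc.\tag{24}$$

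The second term is of order $\epsilon^{4-\gamma_3}$. The first is of order $\epsilon^{3-2\gamma_2}$ if $\gamma_3<1+2\gamma_2$, and of order $\epsilon^{4-\gamma_3}$ if $\gamma_3>1+2\gamma_2$. At equality it is of order $\epsilon^{3-2\gamma_2}\ln(1/\epsilon)$.

#### 2. The endpoint amplitude

Consider family (P) with $\gamma_3<1+2\gamma_2$, and put $\beta=3-2\gamma_2$. By the estimates leading to (24), the range $c>R$ contributes a fraction of $f$ that tends to zero with $1/R$, uniformly in small $\epsilon$.

For bounded $\mathbf q=\mathbf k_3$, rescale $\mathbf p$ by $1/\epsilon$. The domain in (23) becomes $\omega_3+\mathbf q\cdot\hat{\mathbf p}<2\epsilon p$ in the limit. We use (20) and dominated convergence, and count both choices of the soft quark. The result is $f/\epsilon^\beta\to\mathcal A$, with

$$\mathcal A=\frac{8\pi\,2^\beta}\beta\int d^3q\,\frac{\chi(q)^2}{\big(\sqrt{q^2+m^2}+q_z\big)^\beta}.\tag{25}$$

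The function $\chi^2$ plays the role of Tan's contact [16], resolved in the spectator momentum.

In family (H), put $\beta=4-\gamma_3$. The same estimates confine the integral to $b,c\asymp\epsilon^{-1/2}$, up to an arbitrarily small fraction. There the domain becomes

$$0<e<2a\Big[\epsilon-\frac{m^2}{4bc}\Big],$$

so the three momenta are asymptotically collinear. With $b=za$ and $c=(1-z)a$, Eq. (19) gives $\psi\simeq a^{\gamma_3-6}\varphi(z)$, where $\varphi$ is continuous and positive. Integration over $e$ and $a$ yields $f/\epsilon^\beta\to\mathcal A$, with

$$\mathcal A=\frac{8\pi^2(2/m)^{2\beta-2}}{\beta(\beta-1)}\int_0^1[z(1-z)]^\beta\,\varphi(z)^2\,dz.\tag{26}$$

#### 3. Effects of Melosh Rotations

Since $\mathbf k_{1\perp}^2=M_0^2(x_+-x)(x-x_-)$, the factor $S$ in (1) is

$$S=(x_+-x)\,\frac{x-x_-}{x\,(\sqrt{x_+}+\sqrt{x_-})^2}.$$

By (22), the fraction equals $1+O(\sqrt{1-x})$ uniformly. On the other hand, inserting $x_+-x$ under the integral in (21) gives exactly $\int_x^1f$. Therefore

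$$f-\Delta f=2(f-\Delta_Tf)=2\big[1+O(\sqrt{1-x})\big]\int_x^1f(y)\,dy.\tag{27}$$

Integral relations of this kind, based on rotational symmetry, are familiar from the covariant parton model [17]. Here (27) serves to transfer the endpoint law of $f$ to the polarized distributions.

## III. RESULTS

We have proved the following for the exact ground state of (2), under the condition (3).

i) The wave function obeys the global bound (15).

ii) As $x\to1$, each of $f$, $\Delta f$ and $\Delta_Tf$ is $\asymp(1-x)^\beta$, where

$$\beta=4-\gamma_3\quad\text{in (H)},\qquad\beta=\min(3-2\gamma_2,\,4-\gamma_3)\quad\text{in (P)}.\tag{28}$$

If $\gamma_3=1+2\gamma_2$ in (P), there is an additional factor $|\ln(1-x)|$. In all cases $1-\Delta f/f\asymp1-x$. The exponent does not depend on the quark mass or the strength of confinement.

iii) In (H), and in (P) with $\gamma_3<1+2\gamma_2$, the ratio $f/(1-x)^\beta$ tends to the positive constant (26) or (25), respectively. Moreover,

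$$\frac{\Delta f}f=1-\frac{2(1-x)}{\beta+1}+o(1-x),\qquad\frac{\Delta_Tf}f=1-\frac{1-x}{\beta+1}+o(1-x).\tag{29}$$

The parton-level proton asymmetry at the hadronic scale is $A_1^p=\frac59\,\Delta f/f$.

### A. The hypercentral model

We now locate $\gamma_3$ for the coupling $\tau=3.3$ of Ref. [2]. Let $t=T/|K|$, and let a bar denote the average over the sphere $|K|=1$. Then

$$\bar t=\frac{32\sqrt6}{15\pi}=1.66335\ldots,\qquad\overline{t^2}=\frac53+\frac{2\sqrt3}\pi,\qquad\overline{t^2}-\bar t^{\,2}<0.0026.$$

The second average follows from the mixed moment of the lengths of two Gaussian vectors with correlation $-\frac12$:

$$\overline{|\mathbf k_1||\mathbf k_2|}=\frac8{9\pi}\,{}_2F_1\big(-\tfrac12,-\tfrac12;\tfrac32;\tfrac14\big)=\frac19+\frac1{\sqrt3\,\pi}.$$

By (6), Eq. (11) is a symmetric eigenvalue problem on the sphere. Its positive solution belongs to the largest eigenvalue, so

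$$r(g)=\tau\sup_F\frac{\overline{F\,\Xi(g)^{-1}F}}{\overline{tF^2}}\ \ge\ \frac\tau{\bar t\,\Xi_0(g)},\tag{30}$$

where $\Xi(g)$ has eigenvalues $\Xi_\ell(g)$. Since $\Xi_0(1.9)<1.976$, we get $r(1.9)>1$.

At $g=2$ one has $\Xi_\ell=\ell+2$, and hence $\overline{F\,\Xi^{-1}F}\le\frac13\overline{F^2}+\frac16\bar F^2$. Put $y=t-\tau/3$, so that $y>0.314$ and $\bar y>0.5633$. By the Cauchy–Schwarz inequality, $r(2)<1$ follows from $\frac\tau6\,\overline{1/y}<1$. The identity

$$\frac1y=\frac1{\bar y}-\frac{y-\bar y}{\bar y^2}+\frac{(y-\bar y)^2}{\bar y^2y}$$

gives

$$\frac\tau6\,\overline{1/y}\le0.55\left(\frac1{0.5633}+\frac{0.0026}{0.5633^2\times0.314}\right)<0.992.$$

The existence of $h_2$ in family (H) did not use (3). The Schur test with this positive function gives $W\le r(2)\,T$, so the model is subcritical. We conclude that

$$1.9<\gamma_3<2,\qquad2<\beta<2.1.\tag{31}$$

The model is close to collapse. By step iv) and (30), the critical coupling satisfies

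$$3.3<\tau_c\le\bar t\,\Xi_0(\tfrac52)<3.43.$$

Two comments relate this to the calculation of Ref. [2]. First, by (22), any finite oscillator expansion gives an $f$ that vanishes faster than every power of $1-x$. It cannot reproduce the true endpoint behavior.

Second, Ref. [2] uses a one-body prescription in place of (1). At large $x$ it is proportional to $(1-x)^{-2}\int_{q_0}^\infty q\,n(q)\,dq$, where $n$ is the momentum density and $q_0\asymp1/(1-x)$. Equation (15) gives $n(q)\asymp\langle q\rangle^{2\gamma_3-9}$. That prescription therefore has the exponent $5-2\gamma_3$, between $1$ and $1.2$, and overestimates the overlap result (31) by nearly one power.

### B. The Cornell interaction

Take $\tau=0$ and $\alpha=2\alpha_s/3$. The triangle inequality gives $T\ge\sum_jp_j$, where $p_j$ are the three relative momenta. Hence (3) holds for $\alpha<2/\pi$.

The function $J_1(z)=\arcsin\sqrt z/\sqrt z$ is convex, and $\sum z_j=\frac32$ with $0\le z_j\le1$. Therefore

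$$\sum_jJ_1(z_j)\le J_1(1)+J_1(\tfrac12)+J_1(0)<3.69.$$

By (7), $W|K|^{-2}\le T|K|^{-2}$ whenever $\alpha\le0.54$. If $\gamma_3$ exceeded $1$, then $h_1$ would exist with $r(1)>1$. But (13), applied to $h_1$ and $|K|^{-2}$, would give $r(1)\le1$. Thus $\gamma_3\le1<1+2\gamma_2$.

For $0<\alpha_s\le0.81$, and any linear confinement allowed in (2), the endpoint law is consequently explicit:

$$f(x)\simeq\mathcal A\,(1-x)^{3-2\gamma_2},\qquad(1-\gamma_2)\tan\frac{\pi\gamma_2}2=\frac{\alpha_s}3.\tag{32}$$

At weak coupling $\beta=3-4\alpha_s/(3\pi)+O(\alpha_s^2)$. At $\alpha_s=0.6$ the root lies between $0.146$ and $0.147$, so $\beta\approx2.71$.

### C. Partonic bremsstrahlung

Away from the logarithmic case, the $n$-th moments of the three distributions are $\asymp n^{-1-\beta}$. The standard large-$n$ form of leading-order non-singlet evolution [18] preserves this behavior, with

$$\beta\ \to\ \beta+\frac{16}{3\beta_0}\ln\frac{\bar\alpha_s(\mu_0^2)}{\bar\alpha_s(Q^2)}.$$

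Here $\bar\alpha_s$ is the running coupling and $\beta_0=11-2n_f/3$. Equations (31) and (32) supply the input exponent, which evolution alone cannot determine.

### D. Discussion

The two entries in (28) describe different configurations. For $4-\gamma_3$, all three quarks have momenta of order $m/\sqrt{1-x}$. For $3-2\gamma_2$, one pair has relative momentum of order $m/(1-x)$ and the third quark remains soft. A hypercentral potential has no pair singularity and misses the second configuration, which dominates in (32). A common fit to the spectrum therefore need not imply a common large-$x$ behavior.

The weak-coupling limit of (32) is the counting-rule value $3$, but the mechanism differs from that of Ref. [8], where both spectators take part in hard exchanges. The spin structure also differs. By (27), $\Delta u_V/u_V\to\frac23$ and $\Delta d_V/d_V\to-\frac13$ at every subcritical coupling. High-momentum components and Melosh rotations alone cannot produce the perturbative limit $\Delta q/q\to1$.

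## IV. FURTHER DEVELOPMENTS AND CONCLUSIONS

The large-$x$ behavior of the light-front quark model (2) is fixed by two coalescence exponents. Equation (28) gives the fall-off for all subcritical couplings in both families, and Eq. (29) gives the leading effect of the Melosh rotation for the hypercentral and Cornell models.

Three questions remain open. In family (P) with $\gamma_3\ge1+2\gamma_2$ we have proved matching bounds, but not the existence of a limiting amplitude. The exactly critical coupling is not covered. We have also not determined how close $x$ must be to $1$ for the leading term to be accurate.

The results concern spin-independent forces with an unsmeared Coulomb singularity and fixed coupling. They are not statements about QCD itself. A running coupling would change the scale-invariant problem, and hyperfine forces would remove the positivity on which the proof rests. These are the natural next cases to study.
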